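\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spectral Points Forced by the Numerical Range]
{The Spectral Points Forced by the Boundary of the Numerical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a closed convex proper subset of the plane with interior
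points, and let $F$ be a closed subset of $K$, non-empty if $K$ is
bounded. We prove that some closed Hilbert space operator has closed
numerical range $K$ and spectrum $F$ if and only if the boundary of $K$
is locally of class $C^{1,1}$ off $F$. The same holds for the essential
spectrum, except that linear vertices are allowed off $F$. Necessity
comes from a sharp quantitative form of a theorem of Salinas and Velasco,
which extends to unbounded operators with no extra hypothesis on the
domain. As consequences we describe the closed numerical ranges of
nilpotent and of quasinilpotent operators. We also find, for every $n$,
the best constant with which the radius of curvature bounds the distance
to the spectrum of an $n\times n$ matrix.
\end{abstract}

\maketitle

In this paper we determine which points the shape of the numerical range
forces into the spectrum of an operator. For a bounded operator $T$,
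H\"ubner \cite{Hu}, extending the work of Donoghue \cite{Do} on corners,
showed that every boundary point $\lambda$ of infinite curvature is such
a point. Salinas and Velasco \cite{SV} proved that unit vectors with
$\ip{Tu_n}{u_n}\to\lambda$ are then approximate eigenvectors of both $T$
and $T^*$. They deduced that $\lambda$ is a reducing essential eigenvalue
unless it is a linear vertex (see also \cite{Fa}, \cite{Sp}). Hansmann
\cite{Ha2} later showed that infinite \emph{upper} curvature is enough to
put $\lambda$ in the spectrum, and in the essential spectrum if $\lambda$
is not a corner. For unbounded operators he obtained
$\lambda\in\sigma(T)$ assuming one-sided infinite curvature and
$\D(T)\subset\D(T^*)$, and asked whether these two hypotheses can be
relaxed \cite{Ha1}.

Our main result (Theorem \ref{main}) replaces these sufficient conditions
by a characterization:

\begin{quote}
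{\it The boundary of the numerical range of a closed operator is locally
of class $C^{1,1}$ away from the spectrum. For a convex body $K$ and a
non-empty closed set $F\subset K$, this is the only obstruction to their
being the closed numerical range and the spectrum of one operator.}
\end{quote}

The first half follows from a version of the theorem of Salinas and
Velasco with best possible constants (Theorem \ref{est} and Corollary
\ref{forced}). It answers Hansmann's two questions. It also gives more
for bounded operators, since it applies at some points near which the
upper curvature is everywhere finite. The second half is a construction
based on fractional integration. As an illustration, recall Anderson's
conjecture, proved in \cite{SV}, that a half disk is not the closed
numerical range of a scalar plus a compact operator. We identify all the
convex bodies that occur for bounded operators with one-point essential
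spectrum (Corollary \ref{classes}), and we find that the half disk does
occur for an operator whose entire spectrum consists of its two corners.
The last section gives the optimal estimate for matrices (Theorem
\ref{matrix}).

\section{Curvature Estimates and Reducing Eigenvalues}

We first fix the terminology and single out the boundary points that will
turn out to be forced.

\begin{definition}
An \emph{operator} is a closed, densely defined linear operator $T$ in a
complex Hilbert space $\Hh$, with domain $\D(T)$. We put
\[
W(T):=\{\ip{Tu}{u}:\ u\in\D(T),\ \|u\|=1\},\qquad K(T):=\overline{W(T)} .
\]
The \emph{essential spectrum} $\sigma_e(T)$ is the set of $\lambda$ for
which $T-\lambda$ is not Fredholm.

For bounded $T$ we use the terms of \cite{SV}. The set $R(T)$ of
\emph{reducing approximate eigenvalues} consists of those $\lambda$ for
which $(T-\lambda)u_n\to0$ and $(T-\lambda)^*u_n\to0$ for some unit
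vectors $u_n$. If the $u_n$ can be taken weakly null, we write
$\lambda\in R_e(T)$. A point $\lambda\in R_e(T)$ is a \emph{normal
essential eigenvalue} if $(T-\lambda)u_n\to0$ implies
$(T-\lambda)^*u_n\to0$ for all orthonormal sequences.
\end{definition}

\begin{definition}
A \emph{convex body} is a closed convex set $K\ne\C$ with interior
points; it may be unbounded. A point $\lambda\in\partial K$ is put in
\emph{standard position} by a rigid motion that sends $\lambda$ to $0$
and $K$ into the closed upper half-plane. If $K$ has more than one
supporting line at $\lambda$, we set $\rho(\lambda):=0$. Otherwise $K$,
in standard position, coincides near $0$ with the epigraph of a convex
function $\varphi$ with $\varphi(0)=\varphi'(0)=0$, and we set
\[
\rho(\lambda):=\liminf_{x\to0}\frac{x^2}{2\varphi(x)}\in[0,\infty].
\]
We call $\rho(\lambda)$ the (lower) \emph{radius of curvature}.

The point $\lambda$ is \emph{regular} if $\partial K$ is of class
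$C^{1,1}$ near $\lambda$, that is, if the supporting line is unique and
$\varphi$ has a Lipschitz derivative near $0$. It is a \emph{linear
vertex} if $K$ coincides near $\lambda$ with a sector of vertex $\lambda$
and opening less than $\pi$. We write $\Sigma(K)$ for the set of boundary
points that are not regular, and $\Sigma_e(K)$ for $\Sigma(K)$ with the
linear vertices removed.
\end{definition}

We consider only operators for which $K(T)$ is a convex body. In the
remaining cases either $K(T)$ has no boundary or $T$ is an affine
function of a symmetric operator. The following is a local form of a
familiar fact about rolling disks.

\begin{lemma}\label{geom}
For a boundary point $\lambda$ of a convex body $K$ the following are
equivalent:
\begin{enumerate}
\item[(a)] $\rho$ is bounded away from zero on a neighborhood of
$\lambda$ in $\partial K$;
\item[(b)] $\lambda$ is regular;
\item[(c)] for some $r>0$, every boundary point near $\lambda$ lies in a
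closed disk of radius $r$ contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho\ge2r>0$ near $\lambda$. Then there are no corners near
$\lambda$, so $\varphi$ is $C^1$ with $|\varphi'|\le1$ on an interval
about $0$. Near each of its points the graph lies below the inner tangent
circle of radius $r$. Hence there is a constant $M$ such that, throughout
the interval,
\[
\limsup_{h\to0}\frac{\varphi(x+h)+\varphi(x-h)-2\varphi(x)}{h^2}<2M .
\]
Thus the sum of $\varphi(x)-Mx^2$ and an affine function never has an
interior local minimum, and $\varphi(x)-Mx^2$ is concave. Since $\varphi$
is convex, $\varphi'$ is Lipschitz with constant $2M$. This proves that
(a) implies (b). If (b) holds, then
$\varphi(x+h)\le\varphi(x)+\varphi'(x)h+Mh^2$ for some $M$ and all small
$x$ and $h$, which gives (c). Finally, (c) gives $\rho\ge r$ near
$\lambda$.
\end{proof}

\begin{remark}\label{sets}
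(a) The points with $\rho(\lambda)=0$ are the points of infinite upper
curvature of \cite{Ha1}, \cite{Ha2}. They include the points of infinite
and of one-sided infinite curvature of \cite{SV}, and they belong to
$\Sigma(K)$.

(b) The set $\Sigma(K)$ is closed, and each linear vertex is isolated in
it. So there are at most countably many linear vertices, and they can
accumulate only at points of the closed set $\Sigma_e(K)$.

(c) In general $\Sigma(K)$ is larger than the closure of $\{\rho=0\}$.
Let $\varphi(0)=\varphi'(0)=0$, and let $\varphi''$ be a sum of
continuous non-negative bumps with disjoint supports, the $k$-th centered
at $2^{-k}$, of height $k$ and of integral at most $8^{-k}$. Then
$\varphi$ is $C^2$ away from $0$ and $\varphi(x)=O(x^4)$. Hence $\rho>0$
on the whole graph, and the curvature at the origin is zero. Yet the
origin belongs to $\Sigma_e(K)$.
\end{remark}

\begin{theorem}\label{est}
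Let $K(T)$ be a convex body, let $0\in\partial K(T)$ be in standard
position, and suppose that $\rho:=\rho(0)$ is finite. Let $u_n\in\D(T)$
be any unit vectors with $\ip{Tu_n}{u_n}\to0$.
\begin{enumerate}
\item[(a)] If $v_n\in\D(T)$ and $\|v_n\|+\|Tv_n\|$ is bounded, then
\[
\limsup_{n\to\infty}\Big(|\ip{Tv_n}{u_n}|^2
-\frac\rho2\,\Im\ip{Tv_n}{v_n}\Big)\le0 .
\]
\item[(b)] If $T$ is bounded and $d:=\max\{\Im z: z\in K(T)\}$, then
\[
\limsup_{n\to\infty}\|Tu_n\|^2=\limsup_{n\to\infty}\|T^*u_n\|^2
\le\frac{\rho\,d}{2}.
\]
\item[(c)] There are $w_n\in\D(T^*)$ such that
\[
\limsup_{n\to\infty}\big(\|w_n-u_n\|^2+\|T^*w_n\|^2\big)\le\frac\rho4 .
\]
If $\sigma(T)\subset K(T)$, the same is true with $T$ in place of $T^*$.
\item[(d)] If $0\notin\sigma(T)$, then $\rho\,\|T^{-1}\|\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) we test $T$ on combinations of two vectors, as in \cite{Do} and
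\cite{SV}, but we keep the coefficient fixed while $n\to\infty$.
Multiplying the $v_n$ by unimodular scalars and passing to a subsequence
along which the upper limit is attained, we may assume that
\[
\ip{Tv_n}{u_n}\to\beta\ge0,\qquad \ip{Tv_n}{v_n}\to\gamma,
\]
and that $\Re\ip{v_n}{u_n}\to p$ and $\|v_n\|^2\to q$. We must show that
$2\beta^2\le\rho\Im\gamma$. Since $\Im\gamma\ge0$, we may suppose that
$\beta>0$.

The form $(\ip{T\xi}{\eta}-\ip{\xi}{T\eta})/2i$ is positive semidefinite
on $\D(T)$. By the Cauchy--Schwarz inequality,
\[
|\ip{Tu_n}{v_n}-\ip{u_n}{Tv_n}|^2
\le4\,\Im\ip{Tu_n}{u_n}\,\Im\ip{Tv_n}{v_n}\to0 ,
\]
so $\ip{Tu_n}{v_n}\to\beta$ as well. Using the vectors $u_n+tv_n$ and
letting $n\to\infty$, we obtain for all small real $t$
\[
z(t):=\frac{2\beta t+\gamma t^2}{1+2pt+qt^2}\in K(T).
\]
This curve passes through $0$ with the non-zero real velocity $2\beta$.
Hence the real axis is the only supporting line at $0$, and $\Re z(t)$
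runs through a full neighborhood of $0$. From
$\varphi(\Re z(t))\le\Im z(t)$ we get
\[
\frac1\rho=\limsup_{x\to0}\frac{2\varphi(x)}{x^2}
\le\lim_{t\to0}\frac{2\Im z(t)}{(\Re z(t))^2}=\frac{\Im\gamma}{2\beta^2},
\]
which proves (a).

For (b), take $v_n=T^*u_n$. Then (a) gives
$\|T^*u_n\|^4\le\frac12\rho d\,\|T^*u_n\|^2+o(1)$, which is the bound for
$T^*$. Since $\Im T\ge0$ and $\ip{(\Im T)u_n}{u_n}\to0$, we also have
$(T-T^*)u_n\to0$.

For (c), recall that the orthogonal complement of the graph of $T^*$ is
$\{(-Tv,v):v\in\D(T)\}$. The distance from $(u_n,0)$ to that graph
therefore equals $|\ip{Tv_n}{u_n}|$ for some $v_n$ with
$\|v_n\|^2+\|Tv_n\|^2\le1$. As $\Im\ip{Tv_n}{v_n}\le\frac12$, the first
assertion follows from (a). If $\sigma(T)\subset K(T)$, take instead
$v_n=(T+i)^{-1}u_n$. Then
\[
\Re\ip{Tv_n}{u_n}=\|Tv_n\|^2+\Im\ip{Tv_n}{v_n}.
\]
If the two terms on the right tend to $a$ and $b$ along a subsequence,
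then $4ab\le(a+b)^2\le\rho b/2$ by (a). This gives $a\le\rho/8$ when
$b>0$, and $a=0$ when $b=0$. The vectors $w_n=iv_n$ satisfy
$\|w_n-u_n\|=\|Tw_n\|=\|Tv_n\|$, and the second assertion follows.

For (d), take $v_n=T^{-1}u_n$, the test vectors used in \cite{Ha1}. Then
$\ip{Tv_n}{u_n}=1$ and $\Im\ip{Tv_n}{v_n}\le\|T^{-1}\|$, so (a) applies.
\end{proof}

\begin{remark}
(a) The case $\rho=0$ of Theorem \ref{est}(b) contains both parts of the
main theorem of \cite{SV}; this case can also be extracted from the
argument in \cite{Ha2}. For matrices, Theorem \ref{est}(a) is closely
related to Fiedler's formula for the curvature \cite{Fi}.

(b) The constants in Theorem \ref{est}(b) and (d) are best possible. For
$d>0$ the numerical range of
$T=\left(\begin{smallmatrix}0&1\\1&id\end{smallmatrix}\right)$ is the
elliptical disk with center $id/2$ and semi-axes $1$ and $d/2$, so
$\rho(0)=2/d$. The first basis vector gives equality in (b). Moreover
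$\|T^{-1}\|\le d+1$, so $\rho(0)\|T^{-1}\|\to2$ as $d\to\infty$.

(c) For unbounded $T$ it need not be true that $Tu_n\to0$ when $\rho=0$,
which answers Question 3 of \cite{Ha1}. Let $T$ be diagonal with entries
$0$, $1$, $i$ and $k^2(2+i)$, $k\ge1$, and let $e_0$, $e_k$ be unit
eigenvectors for $0$ and $k^2(2+i)$. The origin is a corner. The vectors
$u_k=(1-k^{-3})^{1/2}e_0+k^{-3/2}e_k$ satisfy $\ip{Tu_k}{u_k}=(2+i)/k$,
while $\|Tu_k\|^2=5k$.

(d) The hypothesis $\sigma(T)\subset K(T)$ in Theorem \ref{est}(c) cannot
be dropped. Let $A=-d^2/dt^2-\pi^2$ in $L^2(0,1)$, with domain
$H_0^2(0,1)$. Then $K(A\oplus iA)$ is a quadrant with vertex $0$, but
$A\oplus iA$ is injective and has closed range.
\end{remark}

Part (a) of the next corollary answers Questions 1 and 2 of \cite{Ha1}.
Parts (b) and (c) strengthen the results on the essential spectrum in
\cite{Fa}, \cite{Ha1}, \cite{Ha2}, \cite{SV} and \cite{Sp}. The device of
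splitting off the kernel is taken from \cite{SV} and \cite{Sp}.

\begin{corollary}\label{forced}
Let $T$ be an operator such that $K=K(T)$ is a convex body.
\begin{enumerate}
\item[(a)] If $\lambda\in\partial K\setminus\sigma(T)$, then
$\rho(\lambda)\ge2/\|(T-\lambda)^{-1}\|$. Moreover
$\Sigma(K)\subset\sigma(T)$.
\item[(b)] $\Sigma_e(K)\subset\sigma_e(T)$. If $\sigma(T)\subset K$ and
$\lambda\in\Sigma_e(K)$, then the range of $T-\lambda$ is not closed.
\item[(c)] If $T$ is bounded, then $\Sigma(K)\subset R(T)$, and every
point of $\Sigma_e(K)$ is a normal essential eigenvalue of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequality in (a) is Theorem \ref{est}(d). The resolvent is locally
bounded off $\sigma(T)$, so the inclusion follows from Lemma \ref{geom}.

For (b), let $0\in\Sigma_e(K)$ be in standard position. Assume first that
$\sigma(T)\subset K$. The Cayley transform $C=(T-i)(T+i)^{-1}$ is a
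contraction, so $\ker(I+C)=\ker(I+C^*)$. Since $I+C=2T(T+i)^{-1}$ has the
same kernel and range as $T$, this says that
\begin{equation}\label{kernel}
\ker T=(\ran T)^\perp .
\end{equation}
Suppose that $\ran T$ is closed. Then $T=0\oplus T_1$ with
$0\notin\sigma(T_1)$, the first summand being possibly absent, and $K$ is
the closed convex hull of $\{0\}\cup K(T_1)$. If $0\in K(T_1)$, then
$K=K(T_1)$ and $0$ is regular by (a). If $0\notin K(T_1)$, then $K$
coincides near $0$ with the closed convex cone generated by $K(T_1)$, so
$0$ is regular or is a linear vertex. Both cases contradict
$0\in\Sigma_e(K)$. Hence $\ran T$ is not closed.

Now drop the assumption on $\sigma(T)$. Since $\Sigma(K)\neq\emptyset$,
the body $K$ is neither a half-plane nor a strip. So it lies in a sector
of opening less than $\pi$, and its complement is connected. After a
rotation, $T$ is sectorial, and its Friedrichs extension $\widetilde T$
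satisfies $K(\widetilde T)=K$ and $\sigma(\widetilde T)\subset K$
\cite[Theorems V.3.2 and VI.1.18, and \S VI.2.3]{Ka}. If $T$ were
Fredholm, the range of the closed operator $\widetilde T$ would have
finite codimension and would therefore be closed. We have just seen that
this is impossible.

For (c), let $0\in\partial K$ be in standard position. Since $\Im T\ge0$,
any unit vectors with $Tu_n\to0$ satisfy $T^*u_n\to0$. If
$0\in\Sigma(K)$, such vectors exist, because $0$ is a boundary point of
$\sigma(T)$ by (a). If $0\in\Sigma_e(K)$, they can be chosen orthonormal,
because $\ran T$ is not closed.
\end{proof}

\section{Operators with Prescribed Spectrum and Numerical Range}

We now show that Corollary \ref{forced} has a complete converse. In this
section $\Hh$ is separable and infinite-dimensional, and $B(z,s)$ is the
open disk with center $z$ and radius $s$. Recall that an operator with
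bounded numerical range is bounded, so that its essential spectrum is not
empty.

\begin{theorem}\label{main}
Let $K$ be a convex body, and let $E$ and $F$ be closed subsets of $K$,
non-empty if $K$ is bounded.
\begin{enumerate}
\item[(a)] There is an operator $T$ in $\Hh$ with $K(T)=K$ and
$\sigma(T)=F$ if and only if $\Sigma(K)\subset F$.
\item[(b)] There is an operator $T$ in $\Hh$ with $K(T)=K$ and
$\sigma_e(T)=E$ if and only if $\Sigma_e(K)\subset E$.
\item[(c)] Suppose that $K$ is compact, and that $F$ and $E$ are the
spectrum and the essential spectrum of some bounded operator. There is an
operator $T$ on $\Hh$ with $K(T)=K$, $\sigma(T)=F$ and $\sigma_e(T)=E$ if
and only if $\Sigma(K)\subset F$ and $\Sigma_e(K)\subset E$.
\end{enumerate}
\end{theorem}

The difficulty is to make the numerical range reach a given boundary
point exactly, without leaving $K$, while the spectrum stays at one
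prescribed point. That point may itself lie on $\partial K$, or at
infinity. The next lemma does this, with enough uniformity to allow
direct sums.

\begin{lemma}\label{block}
Let $L$ be a convex body, let $Y\subset L$ be bounded and non-empty, and
let $r>0$. Suppose that each point of $Y$ lies on the boundary of a
closed disk of radius $2r$ contained in $L$. Let $f\in L$, or let
$f=\infty$ and $L$ be unbounded. Then there is an operator $T$ in a
separable Hilbert space with
\[
Y\subset K(T)\subset L,\qquad \sigma(T)\subset\{f\}\cap\C .
\]
If $f$ is an interior point of $L$, then $T-f$ can be taken bounded and
nilpotent.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of affine functions
$\ell(z)=h-\Re(z\bar\zeta)$, with $h\in\R$ and $|\zeta|=1$, that are
non-negative on $L$. A point lies in $L$ if and only if every
$\ell\in\mathcal L$ is non-negative there. For $\mu\in Y$, write the
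center of the corresponding disk as $\mu-2r\nu$ with $|\nu|=1$, and put
$c:=\mu-r\nu$. Each $\ell\in\mathcal L$ is at least $2r$ at the center,
so
\begin{equation}\label{center}
\ell(c)\ge r\big(2-\Re(\nu\bar\zeta)\big)\ge r .
\end{equation}

\smallskip
\emph{Step 1: reaching the point $\mu$.}
Suppose that $N$ is an operator in a closed subspace $\Hh_0$ of an $L^2$
space, and that $g$ is a measurable function with
$\ip{N\xi}{\xi}=\int g|\xi|^2$ for all $\xi\in\D(N)$, the integral
converging absolutely. Suppose also that $y\in\D(N)$ is a unit vector
with $gy\in L^2$ and that, for all $\ell\in\mathcal L$,
\begin{equation}\label{model}
\int g|y|^2=c,\qquad \ell(g)>0,\qquad
\int\frac{|g-c|^2}{\ell(g)}\,|y|^2\le\frac r3 .
\end{equation}
Let $\ell_0(z):=\Re((\mu-z)\bar\nu)$, let $x$ be the orthogonal
projection of $\ell_0(g)y$ onto $\Hh_0$, and define
\[
P:=\frac1r\ip{\,\cdot\,}{x}\,x,\qquad
T_\mu:=\begin{pmatrix}N&2P\\0&N\end{pmatrix}.
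\]
We claim that $\mu\in W(T_\mu)\subset L$. Since $\ip xy=\ell_0(c)=r$, the
unit vector $(y,\nu y)/\sqrt2$ gives the point $c+r\nu=\mu$ of
$W(T_\mu)$.

For the inclusion, fix $\ell\in\mathcal L$ and put
$\kappa:=r/\ell(c)\in(0,1]$. The affine function
$\ell_1:=\ell_0-\kappa\ell$ vanishes at $c$, so
$|\ell_1(z)|\le|\nu-\kappa\zeta|\,|z-c|$. By \eqref{center} we have
$\Re(\nu\bar\zeta)\ge2-1/\kappa$, whence
\[
|\nu-\kappa\zeta|^2\le3-4\kappa+\kappa^2\le3(1-\kappa).
\]
Now $\ell_0^2/\ell=\kappa^2\ell+2\kappa\ell_1+\ell_1^2/\ell$, and
\eqref{model} yields
\[
\int\frac{\ell_0(g)^2}{\ell(g)}\,|y|^2
\le\kappa^2\ell(c)+0+3(1-\kappa)\frac r3=r .
\]
By the Cauchy--Schwarz inequality, $|\ip{\xi}{x}|^2\le
r\int\ell(g)|\xi|^2$ for $\xi\in\D(N)$. So for a unit vector
$\xi=(\xi_1,\xi_2)$ in $\D(T_\mu)$,
\begin{align*}
\ell\big(\ip{T_\mu\xi}{\xi}\big)
&\ge\int\ell(g)\big(|\xi_1|^2+|\xi_2|^2\big)
-\frac2r|\ip{\xi_1}{x}|\,|\ip{\xi_2}{x}|\\
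&\ge\frac1r\big(|\ip{\xi_1}{x}|-|\ip{\xi_2}{x}|\big)^2\ge0 .
\end{align*}
This proves the claim.

We shall take for $T$ the direct sum of the $T_\mu$ over a countable
dense subset of $Y$, so that $Y\subset K(T)\subset L$. Note that
$\|x\|\le r+\|(g-c)y\|$ and that $T_\mu$ is triangular. To obtain
$\sigma(T)\subset\{f\}$ it therefore suffices to produce, for each $\mu$,
data $N,g,y$ as above such that $\|(g-c)y\|$ and, for each fixed
$z\ne f$, $\|(N-z)^{-1}\|$ are bounded independently of $\mu$.

\smallskip
\emph{Step 2: the case $f\in L$.}
We use a damped form of the classical semigroup of fractional integrals
(see \cite[Chapter XXIII]{HP}). On $L^2(0,1)$ let
\[
(V_\alpha\xi)(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}
e^{-(t-s)}\xi(s)\,ds,\qquad\alpha>0 .
\]
Then $V_\alpha V_\beta=V_{\alpha+\beta}$ and
$\|V_\alpha\|\le1/\Gamma(\alpha+1)$, so each $V_\alpha$ is
quasinilpotent. The Fourier transform identifies $L^2(0,1)$ with a closed
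subspace $\Hh_0$ of $L^2(\R,d\omega)$. It turns $V_\alpha$ into the
compression to $\Hh_0$ of multiplication by $e^{-\alpha\psi}$, where
\[
\psi(\omega):=\log(1+i\omega),\qquad\Re\psi\ge0,\qquad|\Im\psi|<\pi/2 .
\]
Fix a unit vector $y\in\Hh_0$ that is the transform of a function in
$C_c^\infty(0,1)$. It decreases rapidly, and
$\gamma_\alpha:=\int e^{-\alpha\psi}|y|^2\to1$ as $\alpha\to0$. Put
\[
N:=f+\frac{c-f}{\gamma_\alpha}V_\alpha,\qquad
g:=f+\frac{c-f}{\gamma_\alpha}e^{-\alpha\psi}.
\]
Then $\int g|y|^2=c$. Let $C$ be a bound for $|c-f|$ as $\mu$ ranges over
$Y$. We can write $g=(1-t)f+tc'$, where
\[
t=|1+i\omega|^{-\alpha}\in(0,1],\qquad
c'=f+(c-f)e^{-i\alpha\Im\psi}/\gamma_\alpha .
\]
For small $\alpha$ we have $|c'-c|\le r/2$ for all $\omega$ and $\mu$.
Since $\ell(f)\ge0$, it follows from \eqref{center} that
$\ell(g)\ge tr/2$. The last integral in \eqref{model} is thus at most
\[
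\frac{2C^2}{r}\int\Big|\frac{e^{-\alpha\psi}}{\gamma_\alpha}-1\Big|^2
|1+i\omega|^{\alpha}|y|^2\,d\omega ,
\]
which tends to $0$ with $\alpha$ by dominated convergence. So a single
$\alpha$ gives \eqref{model} for all $\mu\in Y$. The functions $g-c$ are
uniformly bounded. The operators $N-f$ are uniformly bounded multiples of
one quasinilpotent operator, and the Neumann series bounds their
resolvents uniformly.

\smallskip
\emph{Step 3: the case $f=\infty$.}
The semigroup $V_\alpha$ is strongly continuous, as its Fourier
representation shows. Let $-\Lambda$ be its generator. The integral
$\int_0^\infty e^{\alpha z}V_\alpha\,d\alpha$ converges absolutely for
every $z\in\C$, so it equals $(\Lambda-z)^{-1}$, and
$\sigma(\Lambda)=\emptyset$. The functions $(1-e^{-\alpha\psi})/\alpha$
have non-negative real part, are dominated by $|\psi|$, and tend to
$\psi$ as $\alpha\to0$. It follows that $y\in\D(\Lambda)$. For
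$\xi\in\D(\Lambda)$, Fatou's lemma gives $\int(\Re\psi)|\xi|^2<\infty$,
and dominated convergence then gives
$\ip{\Lambda\xi}{\xi}=\int\psi|\xi|^2$.

Since $L$ is unbounded, it has a recession direction, that is, a number
$\eta$ with $|\eta|=1$ and $L+t\eta\subset L$ for all $t\ge0$. Every
$\ell\in\mathcal L$ is non-decreasing in this direction. With
$b:=\int\psi|y|^2$, put
\[
N:=c+\alpha\eta(\Lambda-b),\qquad g:=c+\alpha\eta(\psi-b).
\]
Then $\int g|y|^2=c$, and
\[
\ell(g)\ge r-\alpha(\pi/2+|b|),\qquad
\|(g-c)y\|=\alpha\|(\psi-b)y\| .
\]
Again one small $\alpha>0$ gives \eqref{model} for all $\mu$. For fixed
$z$, the operators $(N-z)^{-1}$ are a fixed multiple of the resolvent of
$\Lambda$ evaluated on a bounded set, so they are uniformly bounded.

\smallskip
\emph{Step 4: the nilpotent case.}
Let $f$ be interior to $L$ and put $\delta:=\min\{r,\dist(f,\partial
L)\}$. Every $\ell\in\mathcal L$ is at least $\delta$ on the segment
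$[f,c]$. Choose $\varepsilon>0$ with $4C\varepsilon\le\delta$. Let $\chi$
map the unit disk conformally onto the $\varepsilon$-neighborhood of
$[0,1]$, with $\chi(0)=0$ and with boundary value
$\chi(1)=1+\varepsilon$. This time let $\Hh_0$ be the space of
polynomials of degree less than $k$ in $L^2$ of the unit circle with
normalized measure, and let $y=k^{-1/2}(1+z+\dots+z^{k-1})$. By Fej\'er's
theorem, as $k\to\infty$,
\[
\gamma:=\int\chi|y|^2\to1+\varepsilon,\qquad
\int|\chi-\gamma|^2|y|^2\to0 .
\]
Let $g:=f+(c-f)\chi/\gamma$, and let $N$ be the compression to $\Hh_0$ of
multiplication by $g$. For large $k$ the values of $g$ lie within
$2C\varepsilon$ of $[f,c]$, so $\ell(g)\ge\delta/2$. Hence a single large
$k$ gives \eqref{model} for all $\mu$. The operators $T_\mu$ are
uniformly bounded. Since $\chi(0)=0$, we have $(N-f)^k=0$, and therefore
$(T-f)^{2k}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
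In all three parts, necessity is Corollary \ref{forced}. For sufficiency
we first prove the following claim.

\smallskip
\emph{If $X\subset\partial K$ is closed and $X\cap\Sigma(K)\subset F$,
then there is an operator $T$ in a separable space with
$X\subset K(T)\subset K$ and $\sigma(T)=\sigma_e(T)=F$.}

\smallskip
For $\mu\in X\setminus F$ let $d(\mu):=\dist(\mu,F)\in(0,\infty]$. By
Lemma \ref{geom} there are numbers $0<4r(\mu)\le
s(\mu)\le\min\{1,d(\mu)\}$ such that every point of
$Y(\mu):=\partial K\cap B(\mu,s(\mu))$ lies on a closed disk of radius
$2r(\mu)$ contained in $K$. These disks lie in
$\overline{B(\mu,2s(\mu))}$. Write the locally compact space
$X\setminus F$ as a countable, locally finite union of compact sets, and
cover each of them by finitely many $Y(\mu)$ centered in it. This gives a
cover of $X\setminus F$ by at most countably many sets $Y(\mu_k)$, whose
centers can accumulate only in $F$ or at infinity.

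If $K$ is bounded, or if $d(\mu_k)\le1$, let $f_k$ be a point of $F$
nearest to $\mu_k$ and put
\[
L_k:=K\cap\overline{B(\mu_k,2d(\mu_k))}.
\]
Otherwise let $f_k:=\infty$, choose a recession direction $\eta_k$ of $K$
that maximizes $\Re(\mu_k\bar\eta_k)$, and put
\[
L_k:=K\cap\big(\overline{B(\mu_k,2)}+[0,\infty)\eta_k\big).
\]
In both cases Lemma \ref{block} provides an operator $T_k$ with
$Y(\mu_k)\subset K(T_k)\subset L_k$ and $\sigma(T_k)\subset F$.

Fix $z\notin F$. We assert that $\dist(z,L_k)$ is bounded away from zero
for all but finitely many $k$. It is enough to consider subsequences
along which $\mu_k$ tends to a point of $F$ or to infinity. In the first
case $d(\mu_k)\to0$, and the sets $L_k$ shrink to that point of $F$. In
the second case $K$ is unbounded and every limit point of
$\mu_k/|\mu_k|$ is a recession direction of $K$. So for large $k$ we have
$\Re(\mu_k\bar\eta_k)\ge0$ whenever $\eta_k$ is defined. For both types
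of $L_k$ it follows that $\dist(0,L_k)\ge|\mu_k|-2\to\infty$. This proves
the assertion.

When $z\notin L_k$ we have $\|(T_k-z)^{-1}\|\le1/\dist(z,L_k)$, because
$W(T_k)\subset L_k$. Thus $\sup_k\|(T_k-z)^{-1}\|<\infty$, and the
spectrum of $\bigoplus T_k$ is contained in $F$. If $F\ne\emptyset$, we
add a diagonal summand whose entries are dense in $F$, each repeated
infinitely often. The claim follows.

\smallskip
Suppose that $K$ is not a half-plane. Then $K$ is the convex hull of its
boundary \cite[Theorem 18.4]{Ro}, and (a) is the claim with
$X=\partial K$.

For (b), the set $V:=\Sigma(K)\setminus E$ consists of linear vertices
and accumulates only in $E$, by Remark \ref{sets}(b). For $v\in V$ choose
$r_v>0$ so that $K$ coincides in $B(v,3r_v)$ with a sector of vertex $v$.
The closed disks $\overline{B(v,r_v)}$ are then pairwise disjoint. Apply
the claim to $X:=\partial K\setminus\bigcup_vB(v,r_v)$, with $E$ in place
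of $F$, and add a diagonal summand that has each $v\in V$ as a simple
eigenvalue. The set $\partial K\cap\overline{B(v,r_v)}$ consists of two
segments joining $v$ to points of $X$. So the resulting operator
satisfies
\begin{equation}\label{withV}
K(T)=K,\qquad\sigma_e(T)=E,\qquad\sigma(T)=E\cup\Sigma(K).
\end{equation}

If $K$ is a half-plane, say $\Re z\ge0$, we use the operator $d/dt$ in
$L^2(0,1)$ with the boundary condition $\xi(0)=0$. Its spectrum is empty
and its closed numerical range is $K$. Adding a diagonal summand as in
the proof of the claim gives (a) and (b).

In (c), Fredholm theory shows that $F\setminus E$ is the union of some
bounded components $\Omega_j$ of $\C\setminus E$ and a countable set $Z$
that accumulates only in $E$. To the operator in \eqref{withV} we add a
diagonal summand with the points of $Z$ as simple eigenvalues, and the
operators $S_j$ of multiplication by the variable on the Bergman spaces
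of the $\Omega_j$. We have $W(S_j)\subset K$. For $z\in\Omega_j$ the
operator $S_j-z$ is Fredholm of index $-1$, and for $z\notin
E\cup\Omega_j$ it has an inverse of norm at most $1/\dist(z,E)$. The sum
therefore has the three required properties.
\end{proof}

The numerical ranges of finite matrices were characterized by Helton and
Spitkovsky \cite{HS}. Parts (b), (c) and (d) of the next corollary do the
same, up to closure, for three classes of operators in infinite
dimension. Part (d) contains Anderson's conjecture, since both corners of
a half disk belong to $\Sigma_e$.

\begin{corollary}\label{classes}
Let $K$ be a compact convex body.
\begin{enumerate}
\item[(a)] As $T$ ranges over the operators on $\Hh$ with $K(T)=K$,
\[
\bigcap R(T)=\bigcap\sigma(T)=\Sigma(K),\qquad
\bigcap R_e(T)=\bigcap\sigma_e(T)=\Sigma_e(K).
\]
\item[(b)] $K=K(T)$ for a quasinilpotent $T$ if and only if $0\in K$ and
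$\partial K\setminus\{0\}$ is locally of class $C^{1,1}$.
\item[(c)] $K=K(T)$ for a nilpotent $T$ if and only if $0$ is an interior
point of $K$ and $\partial K$ is of class $C^{1,1}$.
\item[(d)] $K=K(T)$ for some $T$ whose essential spectrum is a single
point if and only if $\Sigma_e(K)$ has at most one point.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), combine Corollary \ref{forced}(c) with Theorem \ref{main},
applied to $F=\Sigma(K)\cup\{p\}$ and $E=\Sigma_e(K)\cup\{p\}$ for two
different interior points $p$. Parts (b) and (d) are special cases of
Theorem \ref{main}.

In (c), the smoothness is necessary by (b), once we know that
$0\notin\partial K$. If $0$ were a boundary point, \eqref{kernel} would
give $\ker T^2=\ker T$, and a nilpotent $T$ would vanish. Conversely, by
Lemma \ref{geom} and compactness, the hypotheses of Lemma \ref{block}
hold with $L=K$, $Y=\partial K$ and $f=0$.
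\end{proof}

\section{Eigenvalues of Matrices and the Radius of Curvature}

By Corollary \ref{classes}(c), the distance from a boundary point
$\lambda$ to the spectrum is not bounded by any universal multiple of
$\rho(\lambda)$. So the resolvent norm in Corollary \ref{forced}(a)
cannot be replaced by the reciprocal of that distance. For matrices, an
inequality of this kind was proposed by Mathias, and its constant was
studied by Caston, Savova, Spitkovsky and Zobin \cite{CSSZ}. We find the
exact constant in every dimension. No novelty is claimed for the case
$n=2$ or for the easy upper bound $n/2$.

\begin{theorem}\label{matrix}
Let $n\ge2$, let $T$ be an $n\times n$ matrix whose numerical range has
interior points, and let $\lambda\in\partial W(T)$. Then
\[
\dist(\lambda,\sigma(T))\le M_n\,\rho(\lambda),\qquad
M_n:=\begin{cases}\dfrac n2,& n\text{ even},\\[2ex]
\dfrac n2\cos\dfrac\pi{2n},& n\text{ odd}.\end{cases}
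\]
For every $n$ the constant $M_n$ is best possible.
\end{theorem}

\begin{proof}
We begin with an identity, which is a form of the Liv\v{s}ic--Potapov
factorization of the characteristic function. Let $S$ be an invertible
matrix with $G:=\Im S\ge0$. Choose an orthonormal basis $e_j$ in which
$S$ is upper triangular, with diagonal entries $s_j=|s_j|e^{i\theta_j}$,
$0\le\theta_j\le\pi$. The vectors $g_j:=G^{1/2}e_j$ satisfy
$\|g_j\|^2=\Im s_j$, and $\ip{Se_k}{e_j}=2i\ip{g_k}{g_j}$ for $k>j$.
Write $g_j=\|g_j\|p_j$ with $\|p_j\|=1$, and define unitary matrices
\[
U_j:=I+(e^{-2i\theta_j}-1)\,p_jp_j^* .
\]
Then, for vectors $f$ and $w$,
\begin{equation}\label{product}
Sf=G^{1/2}w\quad\Longrightarrow\quad U_1\cdots U_nw=w-2iG^{1/2}f .
\end{equation}
Indeed, let $f=\sum f_ke_k$ and $w_j:=w-2i\sum_{k>j}f_kg_k$. The $j$-th
coordinate of the hypothesis reads $s_jf_j=\ip{w_j}{g_j}$. Hence
$w_{j-1}=w_j-2is_j^{-1}\ip{w_j}{g_j}g_j=U_jw_j$, while $w_n=w$ and
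$w_0=w-2iG^{1/2}f$.

Now let $\lambda=0$ be in standard position. We may assume that
$\rho:=\rho(0)$ is finite and that $\delta:=\dist(0,\sigma(T))>0$. Put
$S:=-T^{-1}$, so that $G=S^*(\Im T)S\ge0$ and $|s_j|\le1/\delta$. Let $u$
be a unit vector with $\ip{Tu}{u}=0$. Then $(\Im T)u=0$, so $f:=-Tu$
satisfies $Sf=u$ and $Gf=0$. Theorem \ref{est}(a), applied to the
constant sequences $u$ and $T^{-1}\xi$, gives
\[
|\ip\xi u|^2\le\frac\rho2\,\|G^{1/2}\xi\|^2\qquad\text{for all }\xi .
\]
Hence $u=G^{1/2}w$ for some $w\neq0$ with $\|w\|^2\le\rho/2$. Define
$\phi_j\in[0,\pi/2]$ by $|\ip w{p_j}|=\|w\|\cos\phi_j$. From
$1=\|u\|^2=\sum|\ip w{g_j}|^2$ we obtain
\begin{equation}\label{sum}
\delta\le\frac\rho2\sum_{j=1}^n\sin\theta_j\cos^2\phi_j .
\end{equation}
This proves the inequality for even $n$.

Let $n$ be odd. For a unitary matrix $U$ let $A(U)\in[0,\pi]$ be the
largest absolute value of the principal argument of an eigenvalue. It
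equals the largest angle $\arccos\Re\ip{U\xi}{\xi}$ through which $U$
moves a unit vector, so $A(UU')\le A(U)+A(U')$. Let $J$ be the reflection
$I-2ww^*/\|w\|^2$. By \eqref{product} we have $U_1\cdots U_nw=w$, so the
matrix
\[
U_1\cdots U_nJ^n=\prod_{j=1}^nJ^{j-1}(U_jJ)J^{j-1}
\]
sends $w$ to $-w$. The numbers $a_j:=A(U_jJ)$ therefore satisfy
$\sum a_j\ge\pi$.

Put $\tau_j:=\pi/2-\theta_j$. On a two-dimensional subspace containing
$w$ and $p_j$, the matrix $U_jJ$ has determinant $e^{2i\tau_j}$ and trace
$2e^{i\tau_j}\cos\tau_j\cos2\phi_j$. On the orthogonal complement it is
the identity. Its eigenvalues on that subspace are thus
$e^{i(\tau_j\pm\beta_j)}$, where
\[
\cos\beta_j=\cos\tau_j\cos2\phi_j,\qquad
|\tau_j|\le\beta_j\le\pi-|\tau_j| .
\]
So $a_j=\beta_j+|\tau_j|$, and
\[
\sin\theta_j\cos^2\phi_j=\frac{\cos\tau_j+\cos\beta_j}2
=\cos\frac{a_j}2\,\cos\frac{\beta_j-|\tau_j|}2\le\cos\frac{a_j}2 .
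\]
The cosine is concave and decreasing on $[0,\pi/2]$. Hence the sum in
\eqref{sum} is at most $n\cos(\pi/2n)$, as required.

It remains to show that $M_n$ cannot be lowered. Let $\theta=\pi/2$ for
even $n$ and $\theta=\pi/2-\pi/(2n)$ for odd $n$. In both cases
$e^{-2in\theta}=1$ and $a:=n\sin\theta=2M_n$. Let $S_0$ be the upper
triangular matrix with $e^{i\theta}$ on the diagonal and $2i\sin\theta$
everywhere above it. Then $\Im S_0=auu^*$, where
$u=n^{-1/2}(1,\dots,1)$. Put $f:=S_0^{-1}u$. We apply \eqref{product} to
$S_0$ with $w=a^{-1/2}u$. Each $U_j$ multiplies $w$ by $e^{-2i\theta}$,
so $(\Im S_0)^{1/2}f=0$, that is, $f\perp u$.

Let $Q$ be the orthogonal projection onto $f^\perp$. For small
$\varepsilon>0$ put
\[
T:=-(S_0+i\varepsilon Q)^{-1}.
\]
Then $Tu=-f$, so $\ip{Tu}u=0$. The matrix
$\Im T=T^*(auu^*+\varepsilon Q)T$ is positive semidefinite with kernel
$\C u$; in particular $T^*u=Tu$. Since $Tu\ne0$, the matrix $T$ is not a
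scalar multiple of a Hermitian matrix. So $W(T)$ has interior points, and
$0\in\partial W(T)$ is in standard position. Every point of $W(T)$ is
given by a unit vector $tu+\xi$ with $0\le t\le1$ and $\xi\perp u$, and
so has the form
\[
x+iy=2t\Re\ip{T\xi}u+\ip{T\xi}\xi .
\]
Here $y=\ip{(\Im T)\xi}\xi$ is at least $a|\ip{T\xi}u|^2$, and is also at
least a positive multiple of $\|\xi\|^2$. Thus
$|x|\le2\sqrt{y/a}+C_\varepsilon y$ on $W(T)$, which gives
$\rho(0)\le2/a=1/M_n$. On the other hand, $\dist(0,\sigma(T))\to1$ as
$\varepsilon\to0$, because the eigenvalues of $S_0$ have modulus one.
\end{proof}

\begin{remark}
(a) Corollary \ref{classes}(d) describes the closed numerical ranges of
operators with one-point essential spectrum, but not those of compact
operators. For the latter the boundary consists of analytic arcs
\cite{Na}, so further conditions are needed. We do not know a complete
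list.

(b) Theorem \ref{main} prescribes only the closure of $W(T)$. Which pairs
$(W(T),\sigma(T))$ occur on a separable Hilbert space?
\end{remark}

\end{document}
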